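\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\cal U}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Dyon-like black holes with a phantom scalar field and unequal dilatonic
couplings: exact no-hair threshold and optimal bound on the scalar charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyon-like black holes in the $4d$ model with a phantom scalar field and two
2-forms are studied. The dilatonic couplings are $\lambda_1=a/\sqrt2$ and
$\lambda_2=b/\sqrt2$, with $|a|\le b<1$. Three properties are shown to hold if and
only if $2a+b\le1$, or $ab\le1/8$ and $b\le1/2$. They are: a no-hair theorem for the
charges of the Reissner--Nordstr\"om solution, uniqueness near extremality for all
charges, and a new inequality between the mass, the scalar charge and the two gauge
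charges. The best constant in the inequality is found. For $b>1/2$ the threshold
lies strictly below the Breitenlohner--Freedman value $ab=1/8$. The conjecture of
Abishev, Boshkayev and Ivashchuk on the moduli functions is proved in explicit
domains of couplings. It is disproved in others, which include couplings of opposite
sign. The phantom bounds deduced earlier from it are shown to hold in every case.
\end{abstract}

\section{Introduction}

Spherically symmetric black holes with dilatons and Abelian gauge fields are
governed by Toda-like equations \cite{GM,PTW,IMtop}. Closed-form solutions are known
only for special couplings or charges. In general, even the number of black holes
with given charges has to be found by qualitative methods.

The model considered below contains a scalar field and two 2-forms, which carry an
electric charge $Q_1$ and a magnetic charge $Q_2$ and have dilatonic couplings
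$\lambda_1,\lambda_2$. In ref.~\cite{ABI} its non-extremal black holes were expressed
through two moduli functions. It was conjectured there that these functions are fixed
by the charges and the extremality parameter $\mu$, and bounds on the mass $M$ and
the scalar charge $Q_\varphi$ were deduced from this. The conjecture goes back to
ref.~\cite{ABDI} for $\lambda_1=\lambda_2$ and is listed as open in
ref.~\cite{AIMT}.

For an ordinary scalar field the equations for the moduli functions come from a
convex functional. Mass--charge relations for that case were studied in
refs.~\cite{LYL,CCPS}, and the extremal mass function was constructed rigorously in
ref.~\cite{Zhou}. We deal only with the phantom scalar field, for which convexity is
lost. Exact phantom solutions may be found in refs.~\cite{GR,CFR}.

Our main result is Theorem 1. It gives the exact set of couplings for which
\[
 \gamma\,|Q_\varphi|\Bigl(GM+\frac{|Q_\varphi|}{\sqrt2}\Bigr)
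 \le|\lambda_1Q_1^2-\lambda_2Q_2^2|
\]
holds with some $\gamma>0$, together with the best $\gamma$. The same set is the exact
domain of a no-hair theorem and of near-extremal uniqueness. Linear theory suggests the
condition $\lambda_1\lambda_2\le1/16$, which is the Breitenlohner--Freedman bound
\cite{BF} in the throat of the extremal Reissner--Nordstr\"om (RN) solution. This
turns out to be wrong when one coupling is more than twice the other: a part of the
boundary is then a straight line, produced by a nonlinear effect. Theorem 2 deals with
the conjecture for all $\mu$.

Several ideas are borrowed. The effective potential is used as in ref.~\cite{FGK}.
The change from a linear to a nonlinear threshold is analogous to the change from
pulled to pushed fronts found by Hadeler and Rothe \cite{HR}. For $\mu=0$ the straight
line corresponds to an integrable family of two-exponential cosmologies of Fr\'e,
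Sagnotti and Sorin \cite{FSS}. Our main tool is a deformation of the first integral
of that family which is monotone for $\mu>0$, on the line and away from it.

\section{Black hole dyon solutions}

The action is
\begin{equation}
 S=\frac1{16\pi G}\int d^4x\sqrt{|g|}\Bigl\{R[g]
 +g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi
 -\frac12\sum_{i=1,2}e^{2\lambda_i\varphi}F^{(i)}_{\mu\nu}F^{(i)\mu\nu}\Bigr\},
\end{equation}
with $0<\lambda_i^2<1/2$ and $\lambda_1\ne-\lambda_2$. Put $a=\sqrt2\lambda_1$,
$b=\sqrt2\lambda_2$ and
\begin{equation}
 B=\frac12\begin{pmatrix}1-a^2&1+ab\\1+ab&1-b^2\end{pmatrix},\qquad
 K_i=h_i^{-1}=B_{ii},\qquad A_{il}=2B_{il}h_l .
\end{equation}
With $f=1-2\mu/R$, $R>2\mu>0$, and $\tau$ the volume form of the unit sphere, the
solutions of refs.~\cite{ABI,AIMT} are
\begin{gather}
 g=H_1^{h_1}H_2^{h_2}\bigl\{-H_1^{-2h_1}H_2^{-2h_2}f\,dt^2+f^{-1}dR^2
 +R^2d\Omega_2^2\bigr\},\qquad
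 e^\varphi=H_1^{-h_1\lambda_1}H_2^{h_2\lambda_2},\nonumber\\
 F^{(1)}=Q_1R^{-2}H_1^{-2}H_2^{-A_{12}}\,dt\wedge dR,\qquad F^{(2)}=Q_2\tau .
\end{gather}
The moduli functions $H_i>0$ solve the master problem
\begin{equation}\label{master}
 R^2\frac d{dR}\Bigl(R^2f\frac{d\ln H_i}{dR}\Bigr)=-K_iQ_i^2\prod_{l=1,2}H_l^{-A_{il}},
 \qquad 0<H_i(2\mu+0)<\infty,\quad H_i(\infty)=1 .
\end{equation}
Below, a \emph{solution} is a solution of (\ref{master}) with $Q_1Q_2\ne0$. Writing
$H_i=1+P_i/R+\dots$, one has
\begin{equation}
 GM=\mu+\tfrac12(h_1P_1+h_2P_2),\qquad Q_\varphi=\lambda_2h_2P_2-\lambda_1h_1P_1 .
\end{equation}
We denote
\begin{equation}
 Q^2=Q_1^2+Q_2^2,\qquad q=\lambda_2Q_2^2-\lambda_1Q_1^2 .
\end{equation}
The charges are called \emph{balanced} if $q=0$, which requires $ab>0$. For balanced
charges the RN metric with $\varphi=0$ is a solution.

For given couplings, the statement proposed in refs.~\cite{ABI,AIMT} is as follows.

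\head{Conjecture.} {\em For every $\mu>0$:
(A) problem (\ref{master}) has exactly one solution for all nonzero charges;
(B) $(Q_1^2,Q_2^2)\mapsto(P_1,P_2)$ is a diffeomorphism of $\R_+^2$;
(C) $P_2\to0$ and $P_1\to-\mu+\sqrt{\mu^2+K_1Q_1^2}$ as $Q_2\to0$, and likewise with
the indices interchanged.}

\medskip
Problem (\ref{master}) is unchanged by $(a,b)\to(-a,-b)$ and by the interchange of the
indices $1$ and $2$, which we call the \emph{reflection}. Both reverse the signs of
$\varphi$ and $q$. We may therefore assume
\begin{equation}
 0<|a|\le b<1,\qquad a+b>0 .
\end{equation}

\section{Reduction to a first-order system}

\subsection{Horizon trajectories}

Let $u=\frac12\ln f\in(-\infty,0)$, $y_i=\frac12h_i\ln H_i$, and
\begin{gather}
 s=u-y_1-y_2-\ln\mu,\qquad \phi=by_2-ay_1=\varphi/\sqrt2,\label{sphi}\\
 E_1=\tfrac12Q_1^2e^{2s-2a\phi},\qquad E_2=\tfrac12Q_2^2e^{2s+2b\phi},\qquad
 E=E_1+E_2=e^{2s}V(\phi).
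\end{gather}
The master equations become $\ddot y_i=-E_i$, where a dot means $d/du$. Since $y_i$ is
bounded as $u\to-\infty$, we get $p_i:=-\dot y_i=\int_{-\infty}^uE_i\,du$. All entries
of $B$ are positive, so
\begin{equation}\label{p}
 \frac{d\ln E_i}{du}=2+4\sum_lB_{il}p_l\ge2,\qquad 0<p_i\le\tfrac12E_i .
\end{equation}
Introduce the mean coupling $\alpha$ and its derivative,
\begin{equation}
 \alpha(\phi)=\frac{V_\phi}{2V}=\frac{bE_2-aE_1}{E},\qquad
 \Gamma=\frac{d\alpha}{d\phi}=2(b-\alpha)(\alpha+a).
\end{equation}
The function $\alpha$ increases from $-a$ to $b$, and $\alpha(0)$ has the sign of $q$.
We have $\dot s=1+p_1+p_2$, $\dot\phi=ap_1-bp_2$, and hence
\begin{equation}\label{energy}
 \ddot s=E,\qquad\ddot\phi=-\alpha E,\qquad\dot s^2-\dot\phi^2=1+E .
\end{equation}
At spatial infinity ($u=0$),
\begin{equation}\label{inf}
 s=-\ln\mu,\quad\phi=0,\quad E_i=\frac{Q_i^2}{2\mu^2},\quad p_i=\frac{h_iP_i}{2\mu},\quad
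 \dot s=\frac{GM}\mu,\quad\dot\phi=-\frac{Q_\varphi}{\sqrt2\mu}.
\end{equation}
Thus (\ref{energy}) contains the known identity \cite{ABI}
\begin{equation}\label{id}
 2(GM)^2-Q_\varphi^2=Q^2+2\mu^2 .
\end{equation}

Now take $s$ as the independent variable, and let a prime mean $d/ds$. For $w=-\phi'$
and $\sigma=E/(1+E)$, eqs.~(\ref{energy}) give
\begin{equation}\label{sys}
 \sigma'=2\sigma(1-\sigma)(1-\alpha w),\qquad\alpha'=-w\Gamma,\qquad
 w'=\sigma(1-w^2)(\alpha-w).
\end{equation}
Each point $(\sigma,\alpha,w)=(0,\alpha_h,0)$ is an equilibrium with eigenvalues
$2,0,0$. By the strong unstable manifold theorem \cite{HPS}, exactly one orbit with
$\sigma>0$ tends to it exponentially as $s\to-\infty$. This orbit depends smoothly on
$\sigma\in[0,1)$ and on $\alpha_h,a,b$. For $\alpha_h=\alpha(\eta)$, $\eta\in\R$, it
defines a function $\phi(s;\eta)$ with $\phi(-\infty;\eta)=\eta$, the origin of $s$
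being fixed by $E=e^{2s}V$. We call it a \emph{trajectory}.

By (\ref{sys}), $|w|<b$ and $E'\ge2(1-b^2)E$. So trajectories exist for all $s$, and
$1-\sigma$ decays exponentially as $s\to+\infty$. Also, $w>0$ as long as $\alpha$ has
been positive. It is still positive at a first zero of $\alpha$, because $w'\ge-w$ up
to that point.

Every solution gives a trajectory with
\begin{equation}\label{shoot}
 \phi(-\ln\mu;\eta)=0 .
\end{equation}
Conversely, given a root of (\ref{shoot}), define $u$ by
$du/ds=\sqrt{(1-w^2)/(1+E)}$ and $u(-\ln\mu)=0$. Then (\ref{energy}) holds and $s-u$
has a finite limit at $-\infty$. Solving (\ref{sphi}) for $y_i$ gives a solution. Hence
\emph{solutions correspond one-to-one to roots $\eta$ of (\ref{shoot})}.

A change of the charges is equivalent to a translation of $(s,\phi)$. Therefore every
point of every trajectory is the spatial infinity of some solution.

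In what follows $C$ denotes constants which depend only on $a,b,Q_1,Q_2$.

\head{Lemma 1.} {\em For all $s$ and $\eta$,
\begin{equation}\label{disp}
 |\phi(s;\eta)-\eta|\le b^2|\eta|+b\max(s,0)+C .
\end{equation}
For $\eta\ge0$,
\begin{equation}\label{J}
 J(\eta):=\int_{-\infty}^\infty|w|\,e^{-(1+b)(s+\phi)}ds\le Ce^{-(1-b^2)\eta}.
\end{equation}}

\noindent{\bf Proof.} From $|w|'\le bE$ and $E'\ge2(1-b^2)E$ we get $|w|\le CE$. Let
$s_\eta$ be the moment at which $E=1$. For $s\le s_\eta$ it follows that
$|\phi-\eta|\le C$ and $|w|\le Ce^{2(s-s_\eta)}$. Since $|\ln V|\le2b|\phi|+C$, we have
$|s_\eta|\le b|\eta|+C$. Together with $|w|<b$ this gives (\ref{disp}).

For $s\ge s_\eta$ we have $(s+\phi)'\ge1-b$. Thus the parts of $J$ over $s<s_\eta$ and
$s>s_\eta$ are both at most $Ce^{-(1+b)(s_\eta+\eta)}$, which gives (\ref{J}). $\square$

\subsection{The variational equation}

Put $\xi=\partial_\eta\phi$ and $r=\xi^{-1}\partial_\eta\operatorname{artanh}w$, so that
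$\xi\to1$ and $r=O(e^{2s})$ at the horizon. Differentiating
$(\operatorname{artanh}w)'=\sigma(\alpha-w)$ with respect to $\eta$ and using
$\partial_\phi\sigma=2\alpha\sigma(1-\sigma)$, we obtain $\xi'=-(1-w^2)r\xi$ and
\begin{equation}\label{ric}
 r'=(1-w^2)\,r(r-\sigma)+\sigma\bigl[\Gamma+2(1-\sigma)\alpha(\alpha-w)\bigr].
\end{equation}
The function $\xi$ stays positive until $r$ blows up to $+\infty$. It solves a linear
second-order equation, so it changes sign at each zero.

Adding (\ref{ric}) to (\ref{sys}) adds one zero eigenvalue at the equilibrium, so the
smooth dependence on $\alpha_h$ extends to $r$. As $\eta\to+\infty$, the functions
$\alpha,w,r$ of $\sigma$ converge, uniformly on compact subsets of $[0,1)$, to the
one-charge orbit. On that orbit, as substitution shows,
\begin{equation}\label{one}
 \alpha\equiv b,\qquad r=b\sigma\frac{b-w}{1-bw},\qquad w\to b\quad\text{as }\sigma\to1 .
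\end{equation}

\subsection{A monotone quantity}

\noindent{\bf Lemma 2.} {\em For $0<\gamma<1$ put
\begin{equation}
 Y=E\alpha-\gamma(1+E)\frac w{1-w},\qquad I=e^{-(2-\gamma)(s+\phi)}\,Y .
\end{equation}
On every trajectory $I(-\infty)=0$ and
\begin{equation}\label{I}
 I'=w\,e^{-(2-\gamma)(s+\phi)}\bigl[\gamma(2-\gamma)+E\Delta\bigr],\qquad
 \Delta=(1-\gamma-\alpha)(2\alpha+\gamma)-\Gamma .
\end{equation}
At spatial infinity,
\begin{equation}\label{Yinf}
 \sqrt2\mu^2Y=q-\gamma\,Q_\varphi\bigl(GM+Q_\varphi/\sqrt2\bigr).
\end{equation}}

\noindent{\bf Proof.} At the horizon $Y=O(e^{2s})$, so $I\to0$. We use
$E'=2E(1-\alpha w)$, eqs.~(\ref{sys}) and the identity
\[
 2w(1-\alpha w)+(1+w)(\alpha-w)=(1-w)(w+\alpha+2\alpha w).
\]
They give
\[
 Y'=E\bigl[2\alpha(1-\alpha w)-w\Gamma-\gamma(w+\alpha+2\alpha w)\bigr].
\]
Subtracting $(2-\gamma)(1-w)Y$ leaves $w[\gamma(2-\gamma)+E\Delta]$, which proves
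(\ref{I}). Finally, $(1+E)w/(1-w)=\dot s^2w(1+w)$ by (\ref{energy}), so (\ref{Yinf})
follows from (\ref{inf}). $\square$

\section{Bounds on mass and scalar charge}

We first show that the phantom bounds stated in ref.~\cite{AIMT} do not depend on the
Conjecture.

\head{Proposition 1.} {\em A solution exists for all nonzero charges and all $\mu>0$.
Every solution obeys
\begin{equation}
 0<P_i\le\frac{K_iQ_i^2}{2\mu},\qquad GM\ge\sqrt{\mu^2+Q^2/2},\qquad
 |Q_\varphi|<\lambda_2\sqrt{h_2Q^2}.
\end{equation}
The limits (C) hold for any choice of solutions.}

\head{Proof.} By (\ref{disp}) the map $\eta\mapsto\phi(s;\eta)$ is onto, so
(\ref{shoot}) has a root. The first bound follows from (\ref{p}) and (\ref{inf}), and
the second from (\ref{id}). With $p=p_1+p_2$ we have $|\dot\phi|<bp$. Hence
$E=2p+p^2-\dot\phi^2>(b^{-2}-1)\dot\phi^2$, which is the third bound. As $Q_2\to0$, the
first bound gives $P_2\to0$, and then (\ref{id}) gives $P_1(P_1+2\mu)\to K_1Q_1^2$.
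$\square$

\medskip
Define the set of couplings
\begin{equation}
 \U=\{2a+b\le1\}\cup\{ab\le1/8,\ b\le1/2\}.
\end{equation}
It contains all pairs with $a<0$. For $b\le1/2$ it is bounded by the hyperbola
$ab=1/8$. For $b\ge1/2$ it is bounded by the line $2a+b=1$, which touches the hyperbola
at $(1/4,1/2)$. On $\U$ put
\begin{equation}
 \gamma_*=\begin{cases}1-b,&2a+b\le1,\\[2pt]
 \frac12\bigl(1+\sqrt{1-8ab}\bigr),&2a+b>1.\end{cases}
\end{equation}

\head{Theorem 1.} {\em The following statements are equivalent.

(i) $(a,b)\in\U$.

(ii) There is $\gamma>0$ such that all solutions obey
\begin{equation}\label{main}
 \gamma\,|Q_\varphi|\Bigl(GM+\frac{|Q_\varphi|}{\sqrt2}\Bigr)
 \le|\lambda_1Q_1^2-\lambda_2Q_2^2| .
\end{equation}

(iii) For balanced charges and every $\mu>0$, the RN solution is the only one.

(iv) For each pair of nonzero charges, the solution is unique for all sufficiently
small $\mu$.

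\noindent In $\U$ the largest possible constant in (\ref{main}) is $\gamma_*$, and
$Q_\varphi$ has the sign of $q$. Outside $\U$, for balanced charges and every
sufficiently small $\mu$, there is a solution with $Q_\varphi\ne0$.}

\head{Proof.} \emph{Step 1: (i) implies (ii) and (iii).} Take $\gamma=\gamma_*$. Then
\begin{equation}\label{gam}
 \gamma(1-\gamma)\ge2ab,\qquad\gamma\le1-\max(a,b).
\end{equation}
This is immediate if $2a+b\le1$. Otherwise $\gamma_*$ is the larger root of
$\gamma(1-\gamma)=2ab$, while $1-b\ge1/2$ and $b(1-b)<2ab$, so $\gamma_*<1-b$.

The function $\Delta$ is affine in $\alpha$, with
\[
 \Delta|_{\alpha=0}=\gamma(1-\gamma)-2ab\ge0,\qquad
 \Delta|_{\alpha=b}=(1-\gamma-b)(2b+\gamma)\ge0 .
\]
So $\Delta\ge0$ for $0\le\alpha\le b$.

Let $\alpha(\eta)>0$, and suppose that $\alpha$ has a first zero on the trajectory. Up
to and including that point $w>0$, and so $Y>0$ by Lemma 2. But $Y>0$ and $w>0$ imply
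$\alpha>0$, a contradiction. Hence, for all $s$,
\begin{equation}\label{bar}
 0<\gamma_*\frac w{1-w}<\sigma\alpha .
\end{equation}
If $\alpha(\eta)<0$, then $a>0$ and we use the reflection, which preserves (\ref{gam}).
If $\alpha(\eta)=0$, the trajectory is constant and gives the RN solution.

Thus $\alpha$ keeps its sign on every trajectory, and $w$ has the same sign. This
proves (iii) and the claim on the sign of $Q_\varphi$. Inequality (\ref{main}) with
$\gamma=\gamma_*$ follows from (\ref{Yinf}).

\smallskip
\emph{Step 2: behaviour as $s\to+\infty$, and optimality.} Let $a>0$, with no other
restriction on the couplings, and consider a trajectory on which $\alpha>0$ for all
$s$. Then $\phi$ decreases and is bounded below, so $w$ is integrable. Since $w'$ is
bounded, $w\to0$. Then $w'\to\lim\alpha$, which forces $\alpha\to0$ and
$\Gamma\to2ab$. The positive function $\rho=\alpha/w$ obeys
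\[
 \rho'=\sigma(1-w^2)\rho(1-\rho)-\Gamma .
\]
It cannot tend to $-\infty$, and therefore
\begin{equation}\label{late}
 \limsup_{s\to+\infty}\rho(1-\rho)\ge2ab .
\end{equation}

Now let $(a,b)\in\U$, and let (\ref{main}) hold with some $\gamma$. By (\ref{Yinf}),
$\gamma\le\sigma\rho(1-w)$ at all points of all trajectories with $\alpha>0$. Passing
to the orbit (\ref{one}) and then letting $\sigma\to1$ gives $\gamma\le1-b$. For $a>0$,
(\ref{late}) gives $\gamma\le\liminf\rho\le\frac12(1+\sqrt{1-8ab})$. Hence
$\gamma\le\gamma_*$.

\smallskip
\emph{Step 3: outside $\U$, statements (ii), (iii) and (iv) fail.} Here $a>0$. Take
balanced charges, so that $\alpha$ has the sign of $\phi$. We claim that every
trajectory with large $\eta$ reaches $\phi=0$. Suppose that one does not, so that
Step 2 applies to it.

If $ab>1/8$, then (\ref{late}) is already a contradiction. In the remaining case
$b>1/2$ and $2a+b>1$. Choose $\gamma=1-b$. Then (\ref{I}) reads
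\begin{equation}\label{Ib}
 I'=w\,e^{-(1+b)(s+\phi)}\bigl[1-b^2-(2a+b-1)(b-\alpha)E\bigr].
\end{equation}
The trajectory passes through the interval $1\le\phi\le2$. For large $\eta$ it does so
at $s\ge0$, by (\ref{disp}). During the passage $\int w\,ds=1$ and
\[
 (2a+b-1)(b-\alpha)E\,e^{-(1+b)(s+\phi)}\ge c_0e^{(1-b)s}\ge c_0,
\]
where $c_0>0$ does not depend on $\eta$. So at all later moments
$I\le(1-b^2)J(\eta)-c_0$, which is negative for large $\eta$ by (\ref{J}).

The inequality $Y<0$ means $\sigma\rho(1-w)<1-b$. Thus $\limsup\rho\le1-b<1/2$ and
$\limsup\rho(1-\rho)\le b(1-b)<2ab$. This contradicts (\ref{late}) and proves the claim.

Let $T(\eta)$ be the first zero of $\phi(\cdot\,;\eta)$. There $w>0$, so $T$ is
continuous for large $\eta$. By (\ref{disp}), $T\to+\infty$ as $\eta\to+\infty$. Hence
$T(\eta)=-\ln\mu$ has a root for every small $\mu$, and the corresponding solution has
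$q=0$ and $Q_\varphi>0$.

\smallskip
\emph{Step 4: (i) implies (iv).} For $q=0$ use (iii). Let $q>0$, so that
$\alpha_0:=\alpha(0)>0$. The case $q<0$ is the same after the reflection, with $a$ in
place of $b$ in (\ref{one}).

By Step 1, a trajectory which meets $\phi=0$ has $w>0$ throughout, and so $\eta>0$.
Conversely, each trajectory with $\eta>0$ meets $\phi=0$. Otherwise $\alpha>\alpha_0$
for all $s$, which would give $\liminf w\ge\alpha_0$ and $\phi\to-\infty$. The meeting
time $T(\eta)$ is smooth, with $dT/d\eta=\xi/w$, and tends to $+\infty$ with $\eta$. It
is bounded above on each interval $(0,\eta_1]$, since $\phi(0;\eta)<0$ for small
$\eta$. So it suffices to prove that $\xi>0$ at $s=T(\eta)$ for all large $\eta$.

Put $D=wr+\sigma(\alpha-w)$. In its derivative the terms with $\Gamma$ cancel, and
(\ref{sys}), (\ref{ric}) give
\begin{equation}\label{D}
 D'=\frac{1-w^2}w\,D(D-\sigma\alpha)+2\sigma(1-\sigma)(\alpha-w).
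\end{equation}
On the orbit (\ref{one}), $D=\sigma(b-w)/(1-bw)\to0$. Choose $\sigma_1\in(3/4,1)$ such
that $D<\alpha_0/4$ at $\sigma=\sigma_1$ on this orbit and
$2(1-\sigma_1)<(1-b^2)\alpha_0^2/8$.

For large $\eta$ the function $r$ is finite up to $\sigma=\sigma_1$, and at that moment
$D<\alpha_0/4$ and $\phi>0$. From then until $T(\eta)$ we have
$\sigma\alpha\ge3\alpha_0/4$. At a point where $D=\alpha_0/4$, eq.~(\ref{D}) would give
\[
 D'\le-(1-b^2)\alpha_0^2/8+2(1-\sigma_1)<0 .
\]
Hence $D<\alpha_0/4$ up to $T(\eta)$. So $r$ does not blow up, and $\xi>0$. $\square$

\head{Corollary.} {\em Let $(a,b)\in\U$, $M_0=\sqrt{\mu^2+Q^2/2}$ and
$M_1=\sqrt{M_0^2+\sqrt2\,|q|/\gamma_*}$. Every solution obeys
\begin{equation}\label{cor}
 M_0\le GM\le\frac{M_1^2+M_0^2}{2M_1},\qquad|Q_\varphi|\le\frac{|q|}{\gamma_*M_1}.
\end{equation}
If $2a+b=1$ and $q>0$, both upper bounds become equalities in the limit $\mu\to0$ at
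fixed charges.}

\head{Proof.} Let $m=GM+|Q_\varphi|/\sqrt2$. By (\ref{id}), $2GM=m+M_0^2/m$ and
$\sqrt2|Q_\varphi|=m-M_0^2/m$. Both expressions increase for $m\ge M_0$, and
(\ref{main}) is equivalent to $m\le M_1$. If $2a+b=1$ and $q>0$, then (\ref{Ib}) and
(\ref{J}) give $0<\mu^2Y=\mu^{1-b}I\le C\mu^{1-b}$ at spatial infinity. So
$M_1-m\to0$ by (\ref{Yinf}). $\square$

\medskip
The bounds of refs.~\cite{ABI,AIMT} involve the charges only through $Q^2$. The bounds
(\ref{cor}) depend on their ratio, and they fix $M$ and $Q_\varphi$ exactly at $q=0$.

\section{Uniqueness of the moduli functions}

\noindent{\bf Lemma 3.} {\em The Conjecture holds if $\xi>0$ on all trajectories.
Otherwise there is an open set of charges with at least three solutions.}

\head{Proof.} If $\xi$ has a zero, then $\xi<0$ at some $(s,\eta)$. By (\ref{disp}),
$\phi(s;\eta)\to\pm\infty$ as $\eta\to\pm\infty$. So an open set of points $(s,\phi)$
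lies on at least three trajectories.

Let $\xi>0$ everywhere. Then (A) holds, and (C) is in Proposition 1. To prove (B), put
$z_i=\ln E_i$ and $z_i^0=\lim_{u\to-\infty}(z_i-2u)$. Consider the matrices
$Z=\partial z/\partial z^0$ and $\Pi=\partial p/\partial z^0$, where $p=(p_1,p_2)$.
The parameters $z^0$ are equivalent to $\eta$ and a shift of $u$, so $\det Z$ is a
nonzero constant times $\dot s\,\xi$. Thus $Z$ is invertible.

By (\ref{p}), $\dot Z=4B\Pi$ and $\dot\Pi={\rm diag}(E_i)Z$. The matrix
$Z^T\Pi-\Pi^TZ$ is constant and vanishes at the horizon. Hence $W=\Pi Z^{-1}$ is
symmetric, and
\[
 \dot W={\rm diag}(E_i)-4WBW,\qquad W\sim\tfrac12{\rm diag}(E_i)\quad(u\to-\infty).
\]
At a first degeneration of $W$, with null vector $v$, we would have
$v^T\dot Wv=\sum_iE_iv_i^2>0$, which is impossible. So $W$ is positive definite.

At $u=0$ the matrix $W$ is the Jacobian of the map
$(\ln Q_1^2,\ln Q_2^2)\mapsto(p_1,p_2)$. This map is therefore an injective local
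diffeomorphism of $\R^2$ into $\R_+^2$. Its image is closed in $\R_+^2$, because
$2p_i\le E_i\le(1+p_1+p_2)^2$. Hence it is onto. $\square$

\head{Lemma 4.} {\em Let $c(\alpha,w)$ be a smooth function such that, along a
trajectory,
\begin{align*}
 L_0&:=2c(1-\alpha w)-2\alpha(\alpha-w)-(1+wc_\alpha)\Gamma\ge0,\\
 L_1&:=(1-w^2)\bigl[c(1-c)+(\alpha-w)c_w\bigr]-(1+wc_\alpha)\Gamma\ge0 .
\end{align*}
Then $r\le\sigma c$ and $\xi>0$ on this trajectory.}

\head{Proof.} By (\ref{sys}) and (\ref{ric}), the function $d=\sigma c-r$ obeys
\[
 d'=(1-w^2)(\sigma c+r-\sigma)\,d+\sigma\bigl[(1-\sigma)L_0+\sigma L_1\bigr].
\]
The coefficient of $d$ is integrable at $-\infty$, and $d(-\infty)=0$. So $d\ge0$, and
$r$ cannot blow up. $\square$

\head{Remark.} On the RN trajectory $\alpha=w=0$, and $c=1/2$ is admissible whenever
$ab\le1/8$. The RN solution then has no static zero mode within the present ansatz.
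Thus for $ab\le1/8$, $b>1/2$, $2a+b>1$ (for example $a=1/10$, $b=9/10$) the hairy
solutions of Theorem 1 do not bifurcate from it. A similar effect was found
numerically in other models, see ref.~\cite{DY}.

\head{Theorem 2.} {\em The Conjecture is true in each of the following cases:

(1) $a^2+b^2\le1/4$;

(2) $(a+b)^2\le2c(1-c)(1-b^2)$, where $c=\max(1/2,b^2)$;

(3) $ab\le1/8$ and $b\le2/5$.

\noindent It is false in each of the following cases:

(4) $(a,b)\notin\U$;

(5) $(a,b)$ lies in a certain neighbourhood of the segment $2a+b=1$, $1/2\le b<1$;

(6) $a$ is fixed, of either sign, and $b$ is sufficiently close to $1$.}

\head{Proof.} \emph{Cases (1)--(3)} lie in $\U$. This is clear for (1) and (3). In
case (2) with $a>0$ we have $4ab\le(a+b)^2\le(1-b^2)/2$. So $ab\le1/8$, and $b\ge1/2$
implies $a+b<3/4$ and $2a+b<1$. Thus $\alpha w\ge0$ by Step 1 of Theorem 1. In cases
(1) and (3), $\gamma_*\ge1/2$, so (\ref{bar}) also gives
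\begin{equation}\label{bar2}
 |w|\le2|\alpha|\,(1-|w|).
\end{equation}
By Lemma 3 it remains to find $c$ as in Lemma 4.

Take first a constant $c\in[b^2,1]$. Since
$2\alpha^2+\Gamma=2ab+2(b-a)\alpha\le2b^2$, we have
\[
 L_0=2c+2(1-c)\alpha w-(2\alpha^2+\Gamma)\ge0,\qquad L_1=c(1-c)(1-w^2)-\Gamma .
\]
In case (1) take $c=1/2$. By (\ref{bar2}),
\[
 L_1\ge\tfrac14-\alpha^2-\Gamma=\tfrac14-a^2-b^2+(\alpha-b+a)^2\ge0 .
\]
In case (2), $L_1\ge0$ because $\Gamma\le(a+b)^2/2$ and $|w|<b$.

In case (3) the RN trajectory is covered by the Remark. Using the reflection, we may
assume $0<\alpha<2/5$ and $w>0$. Then
\[
 0\le\Gamma\le\bar\Gamma:=2\bigl(\tfrac25-\alpha\bigr)\bigl(\alpha+\tfrac5{16}\bigr)
 =\tfrac14+\tfrac7{40}\alpha-2\alpha^2 .
\]
Indeed, $\bar\Gamma-\Gamma$ is affine in $\alpha$ and is nonnegative both at $\alpha=0$
and at the upper end of the range of $\alpha$. Take
\[
 c=1-\frac{n(\alpha)}{1+w},\qquad n=\tfrac12+\tfrac{27}{20}\alpha-\tfrac{13}{10}\alpha^2 ,
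\]
so that $0<n_\alpha<2$. Substitution gives
\begin{align*}
 (1+w)L_1&=(1-w)\bigl[n(1+\alpha-n)-\Gamma\bigr]-w(2-n_\alpha)\Gamma,\\
 (1+w)L_0&=\bigl[2(1-\alpha^2-n)-\Gamma\bigr]
 +w\bigl[2(1-\alpha^2)+2n\alpha-(1-n_\alpha)\Gamma\bigr].
\end{align*}
By (\ref{bar2}),
\[
 \frac{1+w}{1-w}L_1\ge n(1+\alpha-n)-\bar\Gamma-2\alpha(2-n_\alpha)\bar\Gamma
 =\tfrac{39}{10}\alpha^3+\tfrac{871}{100}\alpha^4\ge0 .
\]
The first bracket in $L_0$ is at least $\frac74-\frac7{40}\alpha-2n$. This expression
decreases on $[0,2/5]$ and equals $2/125$ at $\alpha=2/5$. The second bracket exceeds
the first. So $L_0>0$.

\smallskip
\emph{Case (4)} follows from Theorem 1.

\smallskip
\emph{Case (5).} Let $(a,b)$ be on the segment. Take balanced charges, $\eta>0$ and
$\gamma=1-b=2a$. By Steps 1 and 2 of Theorem 1, $\phi>0$ and $\phi,w\to0$ as
$s\to+\infty$. By (\ref{Ib}), $I\to(1-b^2)J(\eta)$. Dividing $Y$ by
$1+E\sim V(0)e^{2s}$, we obtain
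\[
 \sigma\alpha-\gamma\frac w{1-w}=\gamma\bigl(C_\eta+o(1)\bigr)e^{-\gamma s},\qquad
 C_\eta=\frac{(1+b)J(\eta)}{V(0)}>0 .
\]
Since $\alpha=\gamma b\phi+O(\phi^2)$, this can be written as
\[
 \phi'=-\bigl(b+\beta(s)\bigr)\phi+\bigl(C_\eta+o(1)\bigr)e^{-\gamma s},\qquad
 \beta=O(\phi+w+1-\sigma).
\]
As $\beta\to0$, the function $\phi$ decays exponentially, and so $\beta$ is integrable.
Variation of constants gives
\[
 \phi\sim\frac{C_\eta}{2b-1}\,e^{-\gamma s}\quad(b>\tfrac12),\qquad
 \phi\sim C_\eta\,s\,e^{-s/2}\quad(b=\tfrac12).
\]
By (\ref{J}) there are $\eta_2>\eta_1>0$ with $J(\eta_2)<J(\eta_1)$. Then
$\phi(s;\eta_2)<\phi(s;\eta_1)$ at some finite $s$. This strict inequality survives
small changes of $(a,b)$, and it implies that $\xi<0$ somewhere.

\smallskip
\emph{Case (6).} For $a>0$ this follows from (4), so let $-1<a<0$. Trajectories are
also defined for $b=1$, with $|a|<\alpha<1$ and $0<w<1$, and they depend smoothly on
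$b$. It is therefore enough to show that $\xi$ changes sign on some trajectory for
$b=1$. On each of these trajectories $w$ is eventually bounded away from zero, so
$\alpha\to|a|$ and $w\to|a|$.

Put $k=(1+w)(\sigma-r)$ and $\epsilon=1-\alpha$. Eqs.~(\ref{sys}) and (\ref{ric}) give
$\epsilon'=2w\epsilon(\alpha+a)$ and
\begin{equation}\label{k}
 k'=(1-w)k\bigl[\sigma(1+\alpha)-k\bigr]
 +2\sigma(1+w)\epsilon\bigl[(1-\sigma)(1+\alpha)-(\alpha+a)\bigr].
\end{equation}
We must show that $k$ reaches $-\infty$ in finite time. Suppose that it never does.

The ratio $\nu=k/\epsilon$ obeys a polynomial equation and vanishes at the horizon, so
it too depends smoothly on $\alpha_h$ up to $\alpha_h=1$. On the limiting orbit
$\alpha\equiv1$ we have $k=0$, $(1-w)/(1+w)=1-\sigma\to0$, and
\[
 \nu'=2\bigl[\sigma(1-w)-w(1+a)\bigr]\nu+2\sigma(1+w)\bigl[2(1-\sigma)-(1+a)\bigr].
\]
Hence $\nu\to-2$ there. Let $\delta=(1+a)/20$. By continuity, a trajectory with large
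$\eta$ has a point at which $k<0$, $1-\sigma<\delta$ and $\epsilon<\delta$.

For $k<0$ the first term in (\ref{k}) is at most $-(1-w)k^2$. From this point until
$\epsilon=(1+a)/2$ we have $(1-\sigma)(1+\alpha)\le(\alpha+a)/2$ and
$\sigma(1+w)\ge w$, so the second term is at most $-\epsilon'/2$. When $\epsilon$
reaches $(1+a)/2$, therefore,
\[
 \tilde k:=k+4(1-\sigma)\le-\tfrac14(1+a)+\tfrac92\delta<0 .
\]
The second term in (\ref{k}) never exceeds $4\sigma'$, because
$\epsilon\le1-\alpha w$. Thus from this moment on $\tilde k'\le-(1-w)\tilde k^2$. Since
$\int(1-w)\,ds=\infty$, the function $\tilde k$ reaches $-\infty$ in finite time, a
contradiction. $\square$

\medskip
In particular, for $\lambda_i^2\le2/25$ the Conjecture holds if and only if
$\lambda_1\lambda_2\le1/16$. By case (5), this criterion already fails for some
couplings with $\lambda_i^2<1/8$. Case (2) shows that the Conjecture holds on an
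interval of values of $a$ for every $b<1$.

\section{Conclusions}

We have studied non-extremal dyon-like black holes with a phantom scalar field and two
independent dilatonic couplings. Solutions exist for all charges, and the phantom
bounds of ref.~\cite{AIMT} hold without any hypothesis.

The set $\U$ is the exact domain of the inequality (\ref{main}), of the no-hair theorem
for balanced charges, and of uniqueness near extremality. The best constant in
(\ref{main}) is $\gamma_*$. On the line $2a+b=1$ the resulting bounds give the limiting
mass and scalar charge as $\mu\to0$ in closed form, for all charges with $q>0$.

The Conjecture of refs.~\cite{ABI,AIMT} is false in the generality in which it was
stated. It fails even for couplings which obey the Breitenlohner--Freedman bound, and
for couplings of opposite sign, where there is no RN solution. It is true, with all
three parts, in the domains (1)--(3) of Theorem 2.

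The set on which the Conjecture holds is thus a proper subset of $\U$. For $b>2/5$ we
have not found its exact boundary, which lies between the sufficient and the necessary
conditions of Theorem 2. By Lemma 3, the remaining question is whether the solution of
the single Riccati equation (\ref{ric}) blows up on some trajectory.

\small
\begin{thebibliography}{99}

\bibitem{GM} G. W. Gibbons and K. Maeda, ``Black holes and membranes in
higher-dimensional theories with dilaton fields,'' Nucl. Phys. B {\bf 298}, 741 (1988).

\bibitem{PTW} S. J. Poletti, J. Twamley and D. L. Wiltshire, ``Dyonic dilaton black
holes,'' Class. Quantum Grav. {\bf 12}, 1753 (1995); arXiv: hep-th/9502054.

\bibitem{IMtop} V. D. Ivashchuk and V. N. Melnikov, ``Exact solutions in
multidimensional gravity with antisymmetric forms,'' Class. Quantum Grav. {\bf 18}
(2001); arXiv: hep-th/0110274.

\bibitem{ABI} M. E. Abishev, K. A. Boshkayev and V. D. Ivashchuk, ``Dilatonic dyon-like
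black hole solutions in the model with two Abelian gauge fields,'' Eur. Phys. J. C
{\bf 77}, 180 (2017); arXiv: 1701.02029.

\bibitem{ABDI} M. E. Abishev, K. A. Boshkayev, V. D. Dzhunushaliev and V. D. Ivashchuk,
``Dilatonic dyon black hole solutions,'' Class. Quantum Grav. {\bf 32}, 165010 (2015);
arXiv: 1504.07657.

\bibitem{AIMT} M. E. Abishev, V. D. Ivashchuk, A. N. Malybayev and S. Toktarbay,
``Dyon-like black hole solutions in the model with two Abelian gauge fields,''
arXiv: 2512.20756.

\bibitem{LYL} G.-Y. Lu, M.-N. Yang and H. L\"u, ``Black hole mass/charge relation and
weak no-hair theorem conjecture,'' arXiv: 2508.14158.

\bibitem{CCPS} S. Cremonini, M. Cveti\v c, C. N. Pope and A. Saha, ``Mass and force
relations for extremal E2MD black holes,'' arXiv: 2608.05280.

\bibitem{Zhou} Y. Zhou, ``Attraction and repulsion along extremal
Einstein--two-Maxwell--dilaton branches,'' arXiv: 2609.14603.

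\bibitem{GR} G. W. Gibbons and D. A. Rasheed, ``Dyson pairs and zero-mass black
holes,'' Nucl. Phys. B {\bf 476}, 515 (1996).

\bibitem{CFR} G. Cl\'ement, J. C. Fabris and M. E. Rodrigues, ``Phantom black holes in
Einstein-Maxwell-dilaton theory,'' Phys. Rev. D {\bf 79}, 064021 (2009);
arXiv: 0901.4543.

\bibitem{BF} P. Breitenlohner and D. Z. Freedman, ``Stability in gauged extended
supergravity,'' Ann. Phys. {\bf 144}, 249 (1982).

\bibitem{FGK} S. Ferrara, G. W. Gibbons and R. Kallosh, ``Black holes and critical
points in moduli space,'' Nucl. Phys. B {\bf 500}, 75 (1997).

\bibitem{HR} K. P. Hadeler and F. Rothe, ``Travelling fronts in nonlinear diffusion
equations,'' J. Math. Biol. {\bf 2}, 251 (1975).

\bibitem{FSS} P. Fr\'e, A. Sagnotti and A. S. Sorin, ``Integrable scalar cosmologies I.
Foundations and links with string theory,'' Nucl. Phys. B {\bf 877}, 1028 (2013);
arXiv: 1307.1910.

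\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, {\it Invariant Manifolds}, Lecture
Notes in Mathematics {\bf 583} (Springer, Berlin, 1977).

\bibitem{DY} D. D. Doneva and S. S. Yazadjiev, ``Beyond the spontaneous scalarization:
New fully nonlinear dynamical mechanism for formation of scalarized black holes,''
arXiv: 2107.01738.

\end{thebibliography}
\end{document}
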